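# Deciding Polynomial Parallel Complexity of Pi-Calculus Processes with Semaphores

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the parallel complexity, or span, of π-calculus processes that recurse on their input and synchronise through semaphores. Semaphores may be created dynamically, sent in messages, and shared by unboundedly many threads. The other channels have finite usages, and may carry names and be subject to races. We prove that the worst-case span of such a process is bounded, or between linear and polynomial, or exponential, and that one can decide which. The proof shows that superpolynomial span is always visible either on a single semaphore or on a causal chain that passes through each semaphore at most six times. Both situations are captured exactly by a finite type system. We also show that every rational α ≥ 1 occurs as the exponent of a span, and that the problem becomes undecidable once a semaphore can store a value from a finite set.

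## 1 Introduction

For several classes of sequential programs, one can decide whether the cost of a given program is polynomial [1, 5, 11]. For the parallel complexity of concurrent programs, the available methods are mostly sound proof systems, which may fail to find a bound that exists.

Baillot and Ghyselen [3] defined the *span* of a π-calculus process and bounded it with sized types. Baillot, Ghyselen and Kobayashi [4] added usages in order to treat semaphores. Their motivating example is a semaphore whose span equals its number of clients. The usage they give for it lists the clients one by one, and they leave inference as future work.

In this paper we give a decision procedure for processes that combine recursion on the input with unbounded sharing of such semaphores. The difficulty is that a causal chain can jump between any two threads that share a semaphore. It may therefore enter and leave one recursive call unboundedly often, and its length depends on how many disjoint routes lead from one semaphore to another. Such chains can be exponentially long although every semaphore has only six clients. They can also have length Θ(n^{3/2}), which cannot happen when the number of clients of each semaphore is bounded.

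**Contributions.** (i) We prove that polynomial span is decidable for these processes, and that the only alternative is exponential span (Theorem 14). The procedure returns an explicit bound. When the number of clients per semaphore is bounded, it returns the exact degree. (ii) We give a finite type system that is exact for chains with a bounded number of passages through each semaphore, and a pruning lemma showing that six passages suffice. (iii) We show that all rational exponents α ≥ 1 occur, and that storing a finite value in a semaphore makes the problem undecidable. To our knowledge, (i) is the first decision procedure for the growth of span under dynamic creation and unbounded sharing of semaphores.

**Paper outline.** Sect. 2 presents the processes and describes their span by chains. Sect. 3 defines the type system. Sect. 4 proves the main theorem and gives the examples that delimit it. Related work is discussed in Sect. 5, and two proofs are deferred to the appendix.

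## 2 The Pi-calculus with Semaphores

### 2.1 Syntax and Semantics for Span

We use the calculus of [4], with data built from any finite many-sorted signature. The integers of [4] are generated by 0 and suc, and several inputs can be packed into a tuple. The size |v| of a value is its number of constructors. Processes are

$$P ::= 0 \mid (P|P) \mid a(\tilde z).P \mid\ !a(\tilde z).P \mid \bar a\langle\tilde e\rangle.P \mid (\nu a)P \mid \mathtt{tick}.P \mid \mathtt{match}\ e\ \{\kappa(\tilde x)\mapsto P_\kappa\}_\kappa .$$

An annotation m : P records that P starts at time m. Annotations add up, and they distribute over parallel composition and restriction. The main reductions are tick.P ⇒ 1 : P and

$$(m: a(\tilde z).P)\mid(m':\bar a\langle\tilde e\rangle.Q)\ \Rightarrow\ \max(m,m'):(P[\tilde e/\tilde z]\mid Q).$$

A replicated input reduces in the same way and persists. A match selects its branch at no cost. The *span* of P is the supremum of the annotations reachable from P.

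### 2.2 Programs

We use three abbreviations:

$$\mathtt{new}\ s.Q=(\nu s)(\bar s\mid Q),\qquad [s].Q=s().\mathtt{tick}.(\bar s\mid Q),\qquad Q_1\oplus Q_2=(\nu a)(\bar a\mid a().Q_1\mid a().Q_2).$$

The first creates a *semaphore*. The second is a critical *section* on s, as in [4]. The third is internal choice, with a fresh.

**Definition 1 (Programs).** A program with input x has the form

$$P(x)=(\nu\tilde r)\Big(Q_0\ \Big|\ \prod_j\ !r_j(x,\tilde y_j).\,\mathtt{match}\ x\ \{\kappa(\tilde x)\mapsto Q_{j,\kappa}\}_\kappa\Big),$$

where the *bodies* Q₀ and Q_{j,κ} are generated by

$$Q::=0\mid (Q|Q)\mid Q\oplus Q\mid\mathtt{tick}.Q\mid(\nu a)Q\mid a(\tilde z).Q\mid\bar a\langle\tilde z\rangle.Q\mid \mathtt{new}\ s.Q\mid[s].Q\mid\bar r_j\langle x',\tilde z\rangle .$$

The last form is a *call*. Its data argument x′ is x in Q₀, and one of the variables x̃ in Q_{j,κ}. Data variables and the server names r̃ occur nowhere else in bodies. Apart from these, Q₀ has no free names and Q_{j,κ} has only the free names ỹ_j.

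Every other binder has a type

$$T::=\mathsf{sem}\mid\mathsf{ch}(\tilde T)/(i,o)\qquad(i,o\in\mathbb N).$$

Names of type sem are used in sections. The others, called *simple channels*, are used in inputs and outputs. Both kinds may be passed in messages and calls, and an argument has the type of the corresponding parameter up to the outermost pair (i,o).

Simple channels have *finite usages*, in the following sense. An input on z counts (1,0), an output on z counts (0,1), and passing z to a parameter of type ch(T̃)/(i,o) counts (i,o). Counts add up, except that ⊕ takes their maximum. The count in the scope of a binder must not exceed the pair in its type. There is no restriction on semaphores.

We write sp(n) for the largest span of P(v) with |v| ≤ n. Below, omitted continuations and omitted branches are 0.

**Example 2.** Let the server r(x,s) have the branch suc(x′) ↦ [s] | r̄⟨x′,s⟩, and let Q₀ = new s. r̄⟨x,s⟩. This is the motivating example of [4], with a parametric number of clients. Its span on the integer n is n.

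**Example 3.** Keep Q₀, and replace the branch by

$$\mathtt{suc}(x')\mapsto\mathtt{new}\ s'.\big([s].[s']\ \big|\ [s'].[s]\ \big|\ \bar r\langle x',s'\rangle\ \big|\ \bar r\langle x',s'\rangle\big).$$

No thread performs more than two sections, and no semaphore has more than six. Yet the sections can be scheduled along a depth-first tour of the call tree, so the span on n is 4(2ⁿ−1). If we delete [s′].[s], the tour cannot climb back and the span is linear.

### 2.3 Span and Chains

Calls, matches and choices are *administrative* steps. A *run* is a reduction sequence in which these steps are performed as soon as possible, and the tick of each section immediately follows its input. Its *events* are the ticks outside sections, the sections, and the communications on simple channels. Ticks and sections have weight 1, and communications have weight 0.

An event e *directly precedes* e′ if a thread taking part in e′ was released by e, possibly through administrative steps. The messages s̄ do not count as threads.

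**Definition 4 (Chains).** A *chain* is a sequence of events, increasing in the order of the run, in which consecutive events e, e′ are linked in one of two ways:

- e directly precedes e′; or
- e and e′ are sections on the same semaphore s. This link is a *hand-over* on s.

The weight of a chain is the sum of the weights of its events. A *K-chain* has at most K hand-overs on each semaphore.

**Lemma 5.** The span of P(v) is the largest weight of a chain in a run of P(v).

*Proof.* Administrative steps and the ticks inside sections cannot be disabled by other threads. Since the servers carry annotation 0, advancing these steps changes no annotation. So it suffices to consider runs.

We show by induction that the annotation released by an event e is the largest weight of a chain ending in e. This annotation is the weight of e plus the maximum of the annotations consumed by e. These come from the direct predecessors of e and, for a section on s, from the message s̄. If s̄ was released by the previous section on s, its annotation dominates those of all earlier sections on s. If it is the initial message, it can be ignored, because any thread that knows s has an annotation at least as large. ∎

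Let span_K(v) be the largest weight of a K-chain in a run of P(v). Let con(v), the *contention*, be the largest number of sections on a single semaphore in such a run. The sections on one semaphore form a chain, so

$$\mathrm{span}_K(v)\le\mathrm{span}(P(v)),\qquad \mathrm{con}(v)\le\mathrm{span}(P(v)).\tag{1}$$

The instances of bodies in a run are its *invocations*. They form a tree with root Q₀. Each invocation *reads* a node of the input, and we let the root read an extra node placed above it. If |v| ≤ n, the tree has at most n+1 levels. We fix b ≥ 1 bounding the total number of calls, ticks and sections in a body.

## 3 Types with Schedules

We now compute span_K, for a fixed K. A derivation describes a run together with a *baton* that travels along a chain.

### 3.1 Schedules

A *date* is a rational number ℓ. Dates express only the order of events, not their cost.

**Definition 6 (Schedules).** A schedule is a finite multiset of *uses*.

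- A schedule of type sem has at most K uses (in,ℓ) and at most K uses (out,ℓ). They record the two ends of hand-overs.
- A schedule of type ch(T̃)/(i,o) has at most i uses (in,ℓ,τ,Ũ) and at most o uses (out,ℓ,τ,Ũ). Here Ũ are schedules of types T̃, and τ ∈ {−1,0,1} is the number of batons moving from sender to receiver.

A schedule is *balanced* if its in-uses and out-uses can be paired so that paired uses agree on all other components.

A context Δ assigns schedules to names, and contexts are added pointwise. We write ℓ < Δ when ℓ is smaller than every date occurring in Δ, at any depth.

### 3.2 Type System

A judgment has the form Δ ⊢ᶜ Q ◁ w. The bit c ∈ {0,1} says whether Q holds the baton, and w is the weight collected by the baton in Q. A rule applies only if all its bits lie in {0,1} and all its schedules have the declared types.

$$\frac{}{\emptyset\vdash^cQ\triangleleft0}\,(\text{stop})\qquad\frac{\Delta_1\vdash^{c_1}Q_1\triangleleft w_1\quad\Delta_2\vdash^{c_2}Q_2\triangleleft w_2}{\Delta_1+\Delta_2\vdash^{c_1+c_2}Q_1|Q_2\triangleleft w_1+w_2}\,(\text{par})$$

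$$\frac{\Delta\vdash^cQ_i\triangleleft w}{\Delta\vdash^cQ_1\oplus Q_2\triangleleft w}\,(\text{choice})\qquad\frac{\Delta\vdash^cQ\triangleleft w}{\Delta\vdash^c\mathtt{tick}.Q\triangleleft w+c}\,(\text{tick})$$

$$\frac{\Delta,\tilde z:\tilde U\vdash^{c+\tau}Q\triangleleft w\qquad\ell<\Delta,\tilde U}{\Delta+a:[(\mathrm{in},\ell,\tau,\tilde U)]\vdash^ca(\tilde z).Q\triangleleft w}\,(\text{in})$$

$$\frac{\Delta\vdash^{c-\tau}Q\triangleleft w\qquad\ell<\Delta,\tilde U}{\Delta+\tilde z:\tilde U+a:[(\mathrm{out},\ell,\tau,\tilde U)]\vdash^c\bar a\langle\tilde z\rangle.Q\triangleleft w}\,(\text{out})$$

$$\frac{\Delta,a:U\vdash^cQ\triangleleft w\quad U\text{ balanced}}{\Delta\vdash^c(\nu a)Q\triangleleft w}\,(\text{nu})\qquad\frac{\tilde y_j:\tilde U\vdash^cQ_{j,\kappa}[\tilde v/\tilde x]\triangleleft w}{\tilde z:\tilde U\vdash^c\bar r_j\langle\kappa(\tilde v),\tilde z\rangle\triangleleft w}\,(\text{call})$$

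$$\frac{\Delta\vdash^{c+|I|-|O|}Q\triangleleft w\qquad c+|I|\le1}{\Delta+s:(I+O)\vdash^c[s].Q\triangleleft w+c+|I|}\,(\text{sec})$$

The rule (nu) also applies to new s.Q. In (sec), O is empty or a single use (out,ℓ′), which leaves the baton on s. Likewise, I is empty or a single use (in,ℓ) with ℓ < Δ,O, which picks the baton up from s. A section that takes part in no hand-over leaves no trace in the context. This is what keeps the types finite.

**Proposition 7 (Exactness).**

1. If ∅ ⊢¹ Q₀[v/x] ◁ w, then some run of P(v) has a K-chain of weight w.
2. Every K-chain γ in a run of P(v) yields a derivation of ∅ ⊢¹ Q₀[v/x] ◁ w, for some w. Its calls are the invocations of the run, and the weight it collects in each body is at least the weight of the events of γ in that invocation.

The proof is in Appendix A. In particular, the largest derivable w is span_K(v).

A variant, the *counting system*, computes con(v). A schedule of type sem is now a subset of {⋆}, and the sum of such schedules is their union. All transfers τ are 0, and (tick) adds no weight. A section on s leaves the bit unchanged, and either records nothing and adds 0, or records s : {⋆} and adds 1. The rule for new s accepts the schedule ∅, and it accepts {⋆} only by consuming the baton, with bit 1 in the conclusion and bit 0 in the premise. Thus at most one semaphore is counted. Appendix A also shows that the largest derivable weight is con(v).

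### 3.3 Recurrences

**Definition 8.** A *recurrence system* has finitely many sorted states, one of them initial, and finitely many productions

$$X(\kappa(x_1,\dots,x_p))\ \to\ w+X_1(x_{i_1})+\dots+X_q(x_{i_q}),\qquad w\in\mathbb N .$$

A derivation on an input is a finite tree of calls, each expanded by a production. The *own weight* of a call is the constant w of its production. The weight of a derivation is the sum of all own weights.

**Lemma 9.** The derivations of each of the two type systems, viewed as trees of calls with own weights, are those of a computable recurrence system.

*Proof.* Take as states the triples (j,Ũ,c), with Ũ considered up to order automorphisms of ℚ. Add an initial state for Q₀, which reads the extra root node. The types bound the number of dates in Ũ, so there are finitely many states.

A derivation of a body with its calls left open has bounded size and boundedly many dates. We can therefore enumerate these derivations up to automorphism, and we take them as productions. Conversely, automorphisms preserve all the rules. So a derivation for a state can be moved onto the dates required by any call with that state. ∎

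We need a structural property of these systems, stated with Strahler numbers [10].

**Definition 10 (Rank).** A set Z of nodes of a tree has rank at least 0 if it is nonempty. It has rank at least j+1 if there are two incomparable nodes such that, for each of them, the part of Z in its subtree has rank at least j.

**Lemma 11 (Growth).** Given a recurrence system, let g(n) be the largest weight of a derivation on an input of size at most n. One can decide which of the following holds:

- g is bounded;
- g(n) = Θ(n^d) for an integer d ≥ 1;
- g(n) = 2^{Θ(n)}.

In the first two cases one can compute an explicit upper bound on g, which is a constant or a polynomial respectively, and in the second case one can compute d. In these two cases one can also compute a number S such that, in every derivation, the calls of positive own weight that read any one input node do not have rank at least S.

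The proof is in Appendix B.

## 4 Decidability and Examples

### 4.1 Pruning and the Main Theorem

Fix a run on an input of size at most n. An event is *inside* an invocation ι if all its participants belong to the subtree of ι.

**Lemma 12 (Boundary).** One can compute from the program a constant β such that, for every invocation ι:

- at most β communications have one participant in the subtree of ι and the other outside it;
- at most β semaphores have sections both inside and outside ι.

*Proof.* Call a communication as in the first item *crossing*. A *port* is a parameter of ι, or a parameter bound by a crossing communication. A name can change sides only through a port.

In a crossing communication, one participant is not on the side where the channel was created. That participant obtained the channel through an earlier port, and we charge the communication to the last such port. By finiteness of usages, a port of type ch(T̃)/(i,o) is charged at most i+o communications. The ports opened by these communications have the strictly smaller types T̃. So the numbers of ports and of crossing communications are bounded in terms of the parameter types of ι. Finally, a semaphore used on both sides has passed through a port. ∎

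We will shorten chains by *erasure*. Suppose a chain e₁,e₂,… has hand-overs from e_i to e_{i+1} and from e_j to e_{j+1}, on the same semaphore, with i < j. We may delete e_{i+1},…,e_j and hand over directly from e_i to e_{j+1}. Hence every chain has a subchain with the same endpoints that is a 1-chain.

Suppose that no semaphore has more than U sections in the run, and that no 1-chain has weight more than Λ. A 1-chain then has at most Λ hand-overs, since each hand-over ends in a section. Put

$$E=\beta(U+1)+2,\qquad L=(3\Lambda+\beta)U+2,\qquad W=(n+1)\,b\,E\,L .$$

Declare an arbitrary set of ticks and sections to be *marked*. The *rank* of a chain is the rank of the set of invocations that contain its marked events.

**Lemma 13 (Six hand-overs suffice).** A chain with at least W^j marked events has a subchain that is a 6-chain of rank at least j.

*Proof.* We prove the following stronger statement by induction on j.

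> Let γ have at least W^j marked events, and let F be a set of at most 3Λ semaphores. Then γ has a subchain with the same endpoints and of rank at least j, which has at most 6 hand-overs on each semaphore and at most 3 on each semaphore of F.

For j = 0, cut γ at a marked event and apply erasure to both halves. Now let j > 0 and put t = W^{j−1}. An *interval* is a contiguous part of γ.

*Step 1: for each ι, the chain γ has at most E maximal intervals inside ι.* Such an interval begins in one of four ways:

- at the start of γ;
- after the unique event that released the call of ι;
- after one of at most β crossing communications;
- with one of at most βU hand-overs on a semaphore used on both sides.

*Step 2: there are L intervals, inside pairwise incomparable invocations, with at least t marked events each.* Call ι *heavy* if at least Et marked events of γ are inside ι. The root is heavy, and so is every ancestor of a heavy invocation.

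Suppose that fewer than L heavy invocations have no heavy child. Then there are fewer than (n+1)L heavy invocations. Every marked event belongs to the body of a heavy invocation, or is inside a non-heavy child of one. Each heavy invocation accounts in this way for at most bEt marked events. The total is less than (n+1)LbEt = W^j, a contradiction.

So there are L heavy invocations without heavy children, and they are pairwise incomparable. By Step 1, each contains an interval with at least t marked events. These L intervals are disjoint.

*Step 3: two of these intervals use disjoint sets of semaphores, and use no semaphore of F.* Discard the intervals that contain a section on a semaphore of F. There are at most 3ΛU of them, so at least βU+2 intervals remain. Choose one of these. By Lemma 12, at most β of its semaphores have sections in any of the others, so it shares a semaphore with at most βU of them. Hence a second suitable interval exists. Name the two intervals γ₁ and γ₂, in the order of γ.

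*Step 4: assembling the subchain.* Three connecting pieces remain: from the start of γ to γ₁, from γ₁ to γ₂, and from γ₂ to the end of γ. Replace each by a 1-chain with the same endpoints. Let F′ be the set of semaphores on which these three 1-chains have hand-overs, so that |F′| ≤ 3Λ. Apply the induction hypothesis to γ₁ and to γ₂, both with F′, and concatenate the five pieces.

The result has rank at least j, because γ₁ and γ₂ lie inside incomparable invocations. It remains to count hand-overs. By Step 3, each semaphore occurs in at most one of γ₁ and γ₂.

- A semaphore of F occurs in neither, so it has at most 3 hand-overs, all in the connecting pieces.
- A semaphore of F′ has at most 3 in the connecting pieces and at most 3 in one of the two shortened intervals.
- Any other semaphore has none in the connecting pieces and at most 6 in one of the two shortened intervals. ∎

We can now prove the main theorem.

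**Theorem 14.** Every program satisfies exactly one of the following, and one can decide which.

1. sp is bounded.
2. sp(n) = Ω(n), and sp is bounded by a polynomial.
3. sp(n) = 2^{Θ(n)}.

In the first two cases an explicit upper bound is computable. The third case holds if and only if con or span₆ has exponential growth. Moreover, one can decide whether con is bounded. If it is, then in case 2 we have sp(n) = Θ(n^d) for a computable integer d.

*Proof.* A run has 2^{O(n)} events, so sp(n) ≤ 2^{O(n)}. By Proposition 7 and Lemma 9, span₆ and con are computed by recurrence systems. Apply Lemma 11 to both. If either has exponential growth, then case 3 holds by (1).

Otherwise we obtain polynomial bounds Λ(n) on span₆ and U(n) on con, and the number S for the system of span₆. The corresponding W is a polynomial in n. We claim that

$$\mathrm{sp}(n)<(n+1)\,W^{S}.$$

If not, Lemma 5 gives a chain with at least (n+1)W^S ticks and sections, on an input of size at most n. At least W^S of these events belong to invocations that read the same input node. Mark them. Lemma 13 gives a 6-chain of rank at least S. By Proposition 7(2), there is then a derivation in which the calls of positive own weight reading that node have rank at least S. This contradicts Lemma 11 and proves the claim.

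If con is unbounded, then sp(n) = Ω(n) by Lemma 11 and (1), so case 2 holds. If con is bounded, compute a bound K on it. Every chain is then a K-chain, so the span equals span_K. Lemma 11, applied to the system for span_K, distinguishes cases 1 and 2 and gives the bound or the exact degree. ∎

### 4.2 Examples

The last sentence of Theorem 14 does not extend to unbounded contention.

**Proposition 15.** For every rational α ≥ 1, there is a program on integers with sp(n) = Θ(n^α).

*Proof.* Write α = 1 + p/q with p ≥ 0 and q ≥ 1. A *link* from s to s′ is the process [s].[s′]. We define networks of links between two semaphores.

- A *1-network* consists of m ≥ 1 parallel links. Its *length* is m.
- A *(j+1)-network* is a series of m ≥ 1 j-networks, followed by a stage of m parallel links, all joined by fresh semaphores. Its length is the sum of the lengths of its j-networks.

A j-network of length l has at most jl links. It has at most l^{1/j} link-disjoint paths from end to end. This follows by induction, since min(m,(l/m)^{1/j}) ≤ l^{1/(j+1)}. Equality holds when all the numbers m are equal.

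Using ⊕, finitely many servers can build any q-network of length at most n, adding one innermost link per call. Their parameters are the boundedly many semaphores needed to continue the at most q unfinished networks. When they start a subnetwork, they add its link to the final parallel stage, and they choose whether it is the last of its series. If the integer runs out, the result either is a q-network or has no path from end to end.

We now define servers R_p(x,d), where d is a return channel, ignoring constant shifts of x. On the integer n, the server R₀ performs n ticks in sequence and then outputs on d. The server R_{p+1} creates semaphores s and s′ and builds a q-network from s to s′. In parallel it runs [s].d̄ and, for each i < n, a worker

$$[s'].(\nu d')\big(\bar R_p\langle i,d'\rangle\mid d'().[s]\big).$$

We show by induction that the chains of R_p have weight O(n^{1+p/q}), and that some chain from its call to its output has weight Ω(n^{1+p/q}). This is clear for R₀.

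In R_{p+1}, a chain can enter the call of R_p in a worker only once, and can leave it only through d′. Between two such visits, it must travel from s to s′ along links, and it traverses each link at most once. So it makes at most n^{1/q}+1 visits. The rest of R_{p+1} has O(n) events of weight 1. This gives the upper bound.

For the lower bound, build a network with Ω(n^{1/q}) link-disjoint paths. Schedule workers with i ≥ n/2 alternately with these paths, and finish with [s].d̄. ∎

It is also essential that semaphores carry no information. A *cell* is a semaphore whose message holds a value from a fixed finite set. A section on a cell reads the value, writes a value, and continues according to what it read. The following argument adapts that of Ramalingam [18].

**Proposition 16.** For programs on integers with one cell, polynomial span is undecidable.

*Proof.* Take an instance (u_i,v_i)_i of Post's correspondence problem. The cell is initially empty. The section *put σ* writes σ if the cell is empty. The section *get σ* empties the cell if it holds σ. In every other case, the section leaves the cell unchanged and its thread stops.

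A *writer* either puts # and returns, or does the following: it chooses i, puts i, calls itself on the predecessor, waits on a fresh return channel, puts the letters of u_i, and returns. A *reader* does the same with *get* and the words v_i. The main body runs both in parallel, forcing each to choose at least one index. When they return, the writer puts a final symbol and the reader gets it. The reader then starts Example 3 on the input.

The reader can get the final symbol exactly when both have chosen the same indices and these form a solution. If a solution exists, this can happen on all large inputs, and the span is exponential. Otherwise every run has O(n) events. ∎

## 5 Related Work

The closest work is that of Baillot, Ghyselen and Kobayashi [4], building on [3]. Their type systems apply to processes that we do not cover, including processes that compute on sizes or pass server names. They give sound bounds, whereas Theorem 14 is a decision procedure for a smaller language. Other sound analyses of span include those for parallel functional programs [13] and session types [9], and the separation logic of Moine, Westrick and Tassarotti [17], which bounds the paths of a fork-join task graph.

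Decidable growth questions are known for bounded-loop programs [5], tree transducers [1, 11] and vector addition systems [2, 20]. The last of these models describes finite-state threads on a fixed set of channels, without recursive joins or dynamically created semaphores. Locks combined with recursion or thread creation have been studied for qualitative properties such as reachability [12, 14, 16], with more general critical sections than ours.

Several of our ingredients have earlier sources. Ordering channel uses by dates comes from Kobayashi's usage types [15]. Viewing a typing derivation as a description of a run follows Dal Lago, de Visme, Mazza and Yoshimizu [8]. The doubling criterion of Appendix B is classical [1, 19], and the exact degree in Lemma 11 is due to Gallot, Lhote and Nguyễn [11]. Rational exponents were found for size-change systems in [6], and the networks of Proposition 15 are reminiscent of the sequential flow problem [7]. The main new step is Lemma 13, which reduces unbounded sharing to finite usages.

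## 6 Conclusion

We have shown that polynomial span is decidable for structurally recursive processes with finite usages and arbitrarily shared semaphores. Exponential span always has one of two finitely checkable causes: a single semaphore with exponentially many clients, or a chain with at most six hand-overs on each semaphore.

Under unbounded contention, the polynomial that we compute is not optimal in general. We do not know whether the optimal exponent is always rational, or whether it is computable. Our proof also uses the fact that each critical section has a positive cost and does not wait for other threads. Nested critical sections remain open.

## A Proof of Proposition 7

**From derivations to runs.** We execute the program while keeping a derivation for each thread. During this execution we ignore the bounds on the sizes of schedules. Substituting names in a derivation then gives a derivation, in which the schedules of identified names are added.

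We also keep a set of *pending* uses (out,ℓ), left on semaphores by sections already executed. We maintain two invariants:

- for each name, the sum of all contexts and pending uses is balanced;
- there is exactly one baton, held by a thread or left on a semaphore.

If the last rule of some thread is (par), (nu), (choice) or (call), split or advance the thread accordingly. If it is (tick), or (sec) with I empty, execute the event. In the case of a section, its use O, if any, becomes pending. A section can always be executed, because every semaphore is free between two events of a run.

When no such step is possible, every thread ends with (stop), (in), (out), or (sec) with I nonempty. Call a use *ready* if it is pending, or is the use on the subject of such a last rule (the use I, for a section). By the side conditions on dates, every other use belongs to a thread whose ready use has a strictly smaller date.

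Take a ready use of least date, if there is one. By balance it has a dual use of the same date, which must also be ready.

- If they are uses of a simple channel, execute the communication. The schedules Ũ move from the sender's context to the receiver's, and τ batons move from sender to receiver.
- If they are uses of a semaphore, execute the waiting section. It picks up the baton left by an earlier section on the same semaphore.

In both cases remove the two uses. The invariants are preserved.

Each step consumes a rule, so the execution ends with (stop) in every thread. The events in which the baton takes part form a chain. Its weight is w, since (tick) and (sec) add 1 exactly when the baton is present. Its hand-overs on a semaphore correspond to pairs in the schedule at that semaphore's creation, so there are at most K of them.

**From runs to derivations.** Extend γ backwards by direct predecessors until it starts in a thread that is available initially. Let the baton follow the extended chain. After the last event, let it descend through continuations without further transfers. This determines all the bits and transfers.

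The date of an event is its position in the run. Each executed input or output on a simple channel gives a use with that date. A hand-over from e to e′ gives a use (out,ℓ) at e and a use (in,ℓ) at e′, where ℓ is the date of e′.

Going backwards through the run, assign a schedule to each binder. It consists of the uses made directly through that binder, together with the schedules of the parameters to which it is passed. The component Ũ of a communication is the tuple of schedules of the receiver's parameters. By induction, finiteness of usages ensures that each simple channel receives a schedule of its declared type. The schedule of a semaphore variable contains only ends of hand-overs on one semaphore, so it also has its declared type.

The conditions on dates hold because every event in a continuation, and every use of a received name, comes later in the run. Each use reaches the binder that created its channel, as does its dual, so the schedules at restrictions are balanced. Finally, type unexecuted prefixes by (stop). Every tick and section of γ adds 1 in the body where it occurs.

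**The counting system.** The same execution applies, with no pending uses. If a section adds 1, its mark ⋆ is propagated through parameters to the creation of its semaphore, and that creation consumes the baton. So all counted sections are on one semaphore. Conversely, given a run and a semaphore, send the baton down to the creation of that semaphore and record ⋆ at each of its sections. ∎

## B Proof of Lemma 11

**Normalisation.** Let T_X(v) be the largest weight of a derivation from X on v, or −∞ if there is none. The map X ↦ min(T_X(v),1) takes values in {−∞,0,1} and is computed by a finite bottom-up tree automaton. Incorporate this map into the sorts, constructors and states, and discard the empty sorts. This does not change input sizes, though there may now be several initial states.

Delete the productions that call a state of value −∞. Remove the calls to states of value 0 from the other productions. Keep only the states of value 1 that are reachable from an initial state of value 1. Weights are unchanged, and every call of positive own weight survives, together with its ancestors.

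Every remaining state has T_X ≥ 1 on all inputs of its sort. So any partial derivation can be completed, with weight at least 1 for each open call. If no state remains, there is nothing to prove. Otherwise let N be the number of states, and let B ≥ 1 bound w+q over all productions. A *component* is a strongly connected component of the call graph on states.

**The exponential case.** Say that X *doubles* if some partial derivation from X, on an input context C with one hole, has two calls to X at the hole. This is decidable by reachability in a graph of pairs of states: the two calls separate in some production, and then follow the same input path while choosing their productions independently.

If X doubles, then T_X(C^m[v]) ≥ 2^m. Since X is reachable, g(n) = 2^{Ω(n)}. The upper bound 2^{O(n)} always holds.

**The polynomial case.** Assume from now on that no state doubles. Then:

> (∗) Among the descendants of a call that lie in its own component, at most N read any given input node.

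Indeed, otherwise two of them have the same state. Continuing both along a path back to the state of the original call shows that this state doubles.

So a call has at most Nn descendants in its own component. Induction over the components gives g(n) ≤ B((B+1)Nn)^N.

If some production with w+q ≥ 2 calls a state in its own component, iterating a cycle through that production gives g(n) = Ω(n). Otherwise, each step inside a component has w = 0 and q = 1, and induction over the components gives g ≤ B^N.

**The rank.** Fix a derivation and an input node, and consider only the calls that read nodes on the input path to that node. For such a call ι, let h(ι) ∈ {0,…,N−1} be the height of its component in the graph of components. Let its *width* be the largest number of its descendants, including itself, that lie in its component and read one node. By (∗), the width is between 1 and N. Put

$$\varphi(\iota)=N\,h(\iota)+\mathrm{width}(\iota)\in\{1,\dots,N^2\}.$$

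We claim that if ι₁ and ι₂ are incomparable descendants of ι, then one of them has a smaller value of φ than ι. This is immediate if one of them lies in a lower component. Otherwise, suppose that the descendants of ι₂ in the component reach at least as deep as those of ι₁. Consider the branch from ι to a deepest such descendant of ι₂. It stays in the component and avoids the subtree of ι₁. It therefore contributes one additional call at every node read by the descendants of ι₁ in the component. Hence width(ι₁) < width(ι), which proves the claim.

By induction on j, if the calls below ι that read the fixed node contain a set of rank at least j, then φ(ι) > j. So we can take S = N².

**The exact degree.** We use the following theorem of Gallot, Lhote and Nguyễn [11]: the largest output size of a partial nondeterministic top-down tree transducer, on inputs of size at most n, is either Θ(n^d) for an integer d or 2^{Θ(n)}, and one can compute which case holds and the value of d.

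Discard the productions with w = q = 0, which are never optimal after normalisation. Turn each other production into a transducer rule whose right-hand side is a binary tree with w constant leaves and the q calls. A derivation of weight m then gives an output of size 2m−1.

The states check the sorts of the nodes they read. Subtrees that no call reads can be replaced by fixed trees of the right sorts, which increases the input size by at most a constant factor. So the transducers for the finitely many initial states have, taken together, the same degree of growth as g. ∎
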